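\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,framed}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exa}[prop]{Example}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1}\ }{\ \hfill$\Box$\par\bigskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}

\begin{document}
\title{Three exponents for positive catalytic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study systems of polynomial equations with one catalytic variable and non-negative coefficients, allowing any number of unknowns and divided differences of any order.
We show that if such a system is non-linear and strongly connected, then its coefficients grow like $c\rho^{-n}n^{-3/2}$, $c\rho^{-n}n^{-5/3}$ or $c\rho^{-n}n^{-5/2}$, and that all three occur.
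When the system has no boundary terms the exponent is always $5/2$.
This is the catalytic counterpart of the Drmota--Lalley--Woods theorem, and it extends to systems a universality theorem that was known for a single equation.
The proof builds on Jones's analysis of runoff on trees: we compare the zeros of a discriminant with the drift of a queue running along a line of descent.
\end{abstract}

\section{Context and main results}

Many counting problems lead to a recursion that closes only if we keep track of an extra integer, such as the degree of the root face of a planar map, or the flow leaving the root of a tree.
The variable $u$ marking this integer is called {\em catalytic}, and the equation for the generating function $F(z,u)$ then involves the divided difference
\[
\Delta F(z,u)=\frac{F(z,u)-F(z,0)}{u}.
\]

Without a catalytic variable there is a general asymptotic theory.
The Drmota--Lalley--Woods theorem says that a non-linear, strongly connected polynomial system with non-negative coefficients has solutions whose coefficients grow like $c\rho^{-n}n^{-3/2}$ \cite[Theorem VII.6]{FS}.
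With a catalytic variable the universal exponent was conjectured to be $5/2$, as for planar maps, and this has been proved for a single equation \cite{DNY,DH,CC}.

Two common situations are not covered by those results.
A decomposition that involves several kinds of object gives a system of equations.
A decomposition that treats small values of the extra integer in a special way gives boundary terms, such as $F(z,0)$.
In this work we deal with both, and find all the exponents that can result.

\subsection{An illustrative equation}\label{illus.sec}

Take a Bienaym\'e--Galton--Watson tree with binomial$(2,1/2)$ offspring numbers.
Give each node an independent input, equal to $1$ with probability $\alpha\in(0,1)$ and to $-1$ with probability $\bar\alpha=1-\alpha$.
The runoff from a node is the positive part of the sum of its input and the runoff from its children.
Let $W$ be the runoff from the root and $N$ the size of the tree.
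Jones \cite{Jones} showed that
\begin{equation}\label{EW.eqn}
\Ex W=2\left(1-2\alpha-\sqrt{(1-\alpha)(1-4\alpha)}\right)\ \mbox{ for }\alpha\le1/4,
\qquad \Ex W=\infty\ \mbox{ for }\alpha>1/4 .
\end{equation}
Put $F=\Ex z^Nu^W$, $f=F(z,0)$ and $Y=\Delta F$.
Conditioning on the input at the root gives
\begin{equation}\label{runoff.eqn}
F=\frac z4\left\{\alpha u(1+f+uY)^2+\bar\alpha Y(2+2f+uY)+\bar\alpha(1+f)^2\right\}.
\end{equation}

Jones solves this quadratic at $z=1$.
He observes that the solution can change branch only at a double zero of the discriminant, and that the transition at $\alpha=1/4$ happens when this zero reaches the end of the interval of convergence.
He also observes that the runoff along a single line of descent, the spine, behaves like a queue, which is stable when $\alpha<1/4$.
Our starting point is that neither observation needs an explicit solution.
For a general system the equation is still locally quadratic, and the drift of the queue is of the order of the square root of the distance between the zeros of the discriminant.

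\subsection{Positive catalytic systems}

Fix integers $d,k\ge1$.
Our unknowns are $F_i(z,u)=\sum_{m\ge0}F_{i,m}(z)u^m$ for $1\le i\le d$.
We call $s=(i,m)$ a {\em state}, with {\em type} $i$ and {\em level} $m$.
The state is {\em low} if $m<k$ and {\em high} otherwise.
Let $f$ be the vector of the $F_s$ with $s$ low, and put $Y_i=\Delta^kF_i$.
A {\em positive catalytic system} is
\begin{equation}\label{system.eqn}
F_i=z\,Q_i(z,u,f,Y_1,\ldots,Y_d),\qquad 1\le i\le d,
\end{equation}
where the $Q_i$ are polynomials with non-negative real coefficients.
It has a unique solution in formal power series, and this solution has non-negative coefficients.

For $0\le r\le k$ we have
\begin{equation}\label{Delta.eqn}
\Delta^rF_j=\sum_{r\le m<k}F_{j,m}u^{m-r}+u^{k-r}Y_j .
\end{equation}
Thus (\ref{system.eqn}) includes the case where each $Q_i$ is a polynomial with non-negative coefficients in $z$, $u$ and the $\Delta^rF_j$.
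In that case we say that the system has {\em no boundary terms}.
An extra summand $a_i(u)$ on the right of (\ref{system.eqn}), if it is a polynomial with non-negative coefficients, can be removed by passing to $F_i-a_i$.

Taking the coefficient of $u^m$ in the $i$-th equation expresses $F_s$, $s=(i,m)$, as a polynomial $\Phi_s$ in $z$ and finitely many $F_t$.
We write $t\to s$ if $F_t$ occurs in $\Phi_s$, and $j\to i$ if $Y_j$ occurs in $Q_i$.
We assume the following throughout.
\begin{itemize}
\item[(A1)] Some $Q_i$ has total degree at least two in $Y_1,\ldots,Y_d$.
\item[(A2)] The graph on states is strongly connected, and no $F_s$ is identically zero.
\item[(A3)] The graph on types is strongly connected.
\end{itemize}
These correspond to the hypotheses of the Drmota--Lalley--Woods theorem.
If there are no boundary terms then (A3) follows from (A2).

\subsection{Three universality classes}

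We state our results here and prove them in Sections \ref{kernel.sec}--\ref{class.sec}.

\begin{prop}\label{main.prop}
There are $\rho\in(0,\infty)$, an integer $p\ge1$ and an exponent
\[
\gamma\in\{1/2,\ 2/3,\ 3/2\}
\]
with the following property.
For each state $s$ there are $c_s>0$ and an integer $e_s$ such that $[z^n]F_s=0$ unless $n\equiv e_s\pmod p$, and, as $n\to\infty$ in this residue class,
\[
[z^n]F_s(z)\sim c_s\,\rho^{-n}n^{-1-\gamma}.
\]
\end{prop}

\begin{prop}\label{pure.prop}
If the system has no boundary terms then $\gamma=3/2$.
\end{prop}

We can also describe the dependence on the level at the singular point.

\begin{prop}\label{tail.prop}
There are $R\in(0,\infty)$ and constants $c_i'>0$ such that, as $m\to\infty$,
\[
F_{i,m}(\rho)\sim\left\{\begin{array}{ll}
c_i'\,R^{-m}m^{-3/2} & \gamma=1/2\\
c_i'\,R^{-m}m^{-5/2} & \gamma=2/3\mbox{ or }3/2 .
\end{array}\right.
\]
\end{prop}

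The criterion that decides $\gamma$ is given in (\ref{table.eqn}).
Example \ref{runoff.exa} shows that Equation (\ref{runoff.eqn}) has $\gamma=1/2$, $2/3$ or $3/2$ according as $\alpha$ is below, at or above $1/4$, so the list cannot be shortened.

Proposition \ref{main.prop} is also an obstruction.
For instance, triangulations weighted by a critical Ising model have exponent $7/3$ \cite{AMS}, so their generating function is not an $F_s$ for any positive system satisfying (A1)--(A3).

\begin{framed}
A strongly connected non-linear positive catalytic system is either tree-like ($n^{-3/2}$), or map-like ($n^{-5/2}$), or on the border between the two ($n^{-5/3}$).
Only boundary terms can stop it from being map-like.
The number of equations and their order make no difference.
\end{framed}

\subsection{Links to other work}

The use of a double zero of the discriminant goes back to the quadratic method of Tutte and Brown.
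Bousquet-M\'elou and Jehanne \cite{BMJ} generalised it and proved that a single equation has an algebraic solution.
Systems arise, for example, in the work of Bonichon et al.\ on Eulerian orientations \cite{BBDP}, where algebraicity is deduced from Popescu's approximation theorem.
We use the following general statement, proved constructively by Notarantonio and Yurkevich \cite{NY}.
\begin{quote}
If the $Q_i$ are polynomials over a field $\mathbb K$ of characteristic zero, then the power series solution of $F_i=zQ_i(z,u,(\Delta^rF_j)_{j\le d,\,r\le k})$, $1\le i\le d$, is algebraic over $\mathbb K(z,u)$.
\end{quote}
This applies to (\ref{system.eqn}), since $F_{j,m}=\Delta^mF_j-u\Delta^{m+1}F_j$.
It follows that every $F_s(z)$ is algebraic.

For one equation without boundary terms, Drmota, Noy and Yu \cite{DNY} obtained the exponent $5/2$ when $k=1$.
Schaeffer \cite{Sch} explained their result by differentiating in $z$, a step that we also take.
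Drmota and Hainzl \cite{DH} treated $k=2$ under an additional hypothesis.

The closest earlier work is that of Contat and Curien \cite{CC}, who proved the conjecture of Chapuy, Schaeffer, Drmota and Hainzl for one equation of any order.
They use a random walk hidden in fully parked trees, and our spine is a multitype relative of that walk.
For $d=1$ and no boundary terms our propositions are theirs, up to the form of the connectivity assumption.
They also obtain scaling limits, which we do not.
As far as we know, Proposition \ref{pure.prop} was open for systems, and Proposition \ref{main.prop} is new even for one equation.

The three exponents have been seen together in exactly solvable models, notably block-weighted planar maps \cite{FSa} and parking on Cayley trees \cite{LP}.
We do not treat systems that are linear in $Y$, or that are not strongly connected.

\section{Proofs: the kernel and its discriminant}\label{kernel.sec}

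We use the Perron--Frobenius theorem freely.
In particular, on a compact set of irreducible matrices the normalised Perron vectors, and the partial derivatives of the Perron root, are bounded away from $0$ and $\infty$.
We write $c$ and $C$ for positive constants, and $\asymp$ for equality up to such constants.
They may depend on any fixed states under discussion, but not on $z$ unless $z$ is being held fixed.

Write $G\succeq G'$ if $G-G'$ has non-negative coefficients.
The {\em kernel} is the $d\times d$ matrix
\[
K_{ij}=z\,u^{-k}\,\pa Q_i/\pa Y_j ,
\]
evaluated at the solution unless we say otherwise.
It is irreducible by (A3).
If we keep one monomial of a polynomial, and replace each unwanted factor by one of its terms, then (A1) and (A2) give
\begin{align}
F_s&\succeq cz^eF_t &&\mbox{for any states $s,t$,}\label{dom1.eqn}\\
F_i&\succeq cz^eu^aY_j &&\mbox{if $j\to i$,}\label{dom2.eqn}\\
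K_{ij}&\succeq cz^eu^aY_{j'} &&\mbox{for some $i,j,j'$,}\label{dom3.eqn}
\end{align}
with suitable integers $e\ge1$ and $a$ in each case.
We call the entry in (\ref{dom3.eqn}) the {\em non-linear entry}.
It contains every sufficiently large power of $u$.

Let $z$ and $x$ range over compact subsets of $(0,\infty)$.
By (\ref{dom1.eqn}) we have $F_s\asymp F_t$, $F_s'\asymp F_t'$ and $F_s''\asymp F_t''$.
Hence $F_i(z,x)\asymp Y_i(z,x)$, and then (\ref{dom2.eqn}) and (A3) show that the $2d$ quantities $F_i(z,x)$, $Y_i(z,x)$ are all comparable.
The same holds for their first derivatives in $z$.

It will help to regard $\zeta=(z,u,f)$ and $Y$ as independent variables, and to write (\ref{system.eqn}) as $P=0$, where
\begin{equation}\label{P.eqn}
P_i(\zeta,Y)=zQ_i-\sum_{m<k}f_{i,m}u^m-u^kY_i,\qquad \pa_YP=u^k(K-I).
\end{equation}

For $z,x>0$ let $\la(z,x)$ be the Perron root of $K(z,x)$ if $F(z,x)$ converges, and put $\la(z,x)=\infty$ otherwise.
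Where it is finite, $\la$ is strictly increasing in $z$.
For a Laurent series $G=\sum_a g_au^a$ we have
\[
G(x)G(y)-G(\sqrt{xy})^2=\sum_{a<b}g_ag_b\left(x^{a/2}y^{b/2}-x^{b/2}y^{a/2}\right)^2 .
\]
For each entry of $K$ this is non-negative, and for the non-linear entry it is at least $c\log^2(x/y)$.
The Perron root of an entrywise geometric mean is at most the geometric mean of the Perron roots \cite{Kin}.
So for fixed $z$, and $x,y$ in a compact interval on which $\la(z,\cdot)$ is finite,
\begin{equation}\label{convex.eqn}
\la(z,\sqrt{xy})\le\left(1-c\log^2(x/y)\right)\sqrt{\la(z,x)\la(z,y)} .
\end{equation}
In particular $\la$ is a strictly convex function of $\log x$.

\begin{lem}\label{interval.lem}
Put $J(z)=\{x>0:\la(z,x)\le1\}$.
There is a $\rho\in(0,\infty)$ such that $J(z)$ is empty for $z>\rho$, and is a non-empty compact interval $[x_-(z),x_+(z)]$ for $0<z\le\rho$.
We have $\la=1$ at its end points and $\la<1$ in its interior, and $J(z)\downarrow J(\rho)$ as $z\uparrow\rho$.
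Moreover $F(z,x)$ is bounded for $z\in[\rho/2,\rho]$ and $x\in J(z)$.
\end{lem}
\begin{pf}
By a {\em circuit} we mean a closed walk on types, together with a choice of one term $cz^eu^a$ from each entry of $K$ that it uses.
Its {\em shift} is the sum of the exponents $a$.
The non-linear entry provides a circuit with positive shift.
Now take a path from a state of very high level to its first low state.
An arrow out of a high state $(j,m')$ into $(i,m)$ corresponds to a term $u^{m-m'}$ of $K_{ij}$.
So the path gives a walk on types with very negative shift, and closing it up gives a circuit with negative shift.

Fix $z_0>0$, and suppose that $z\ge z_0$ and $\la(z,x)\le1$.
The diagonal entries of all powers of $K(z,x)$ are at most $1$, so the product of the terms of any circuit is at most $1$.
Our two circuits therefore confine $x$, and then $z$, to compact subsets of $(0,\infty)$.
Each non-zero entry of $K$ lies on a closed walk whose other entries are bounded below, so it is bounded above.
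By (\ref{dom3.eqn}), $Y_{j'}(z,x)$ is bounded, and hence so is $F(z,x)$.

For small $z$ the right side of (\ref{system.eqn}) is a contraction on the unit ball of absolutely summable coefficient sequences, so $F(z,1)$ converges and $1\in J(z)$.
Let $\rho$ be the supremum of the $z$ for which $J(z)$ is non-empty.
Our bound on $F$ and monotone convergence show that each $J(z)$ is compact, and that $J(\rho)=\bigcap_{z<\rho}J(z)$, which is thus non-empty.
Strict convexity shows that $J(z)$ is an interval with $\la<1$ in its interior.

As $\la(z,\cdot)$ is continuous from the left, $\la(z,x_-)=1$.
If $\la(z,x_+)<1$ then $\pa_YP$ is invertible at $u=x_+$, so $Y(z,\cdot)$ is analytic there.
By Pringsheim's theorem it converges beyond $x_+$, and then $\la<1$ at some point beyond $x_+$, a contradiction.
\end{pf}

From now on $\rho$ is as in the lemma, $R=x_+(\rho)$, and real $z$ lie in $[\rho/2,\rho]$.
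We say that the system is {\em pinched} if $J(\rho)$ is the single point $R$.

For $z<\rho$ we have $\la(z,R)<1$, so $x_-(z)<R<x_+(z)$.
Since $F(\rho,R)$ converges, $\la$ is analytic near $(z,x_-(z))$, and by convexity
\[
\mu(z):=-x_-(z)\,\pa_u\la(z,x_-(z))>0 .
\]

\subsection{The spine}

Let $A_{st}(z)$ be $\pa\Phi_s/\pa F_t$, evaluated at the solution.
Write $A=H+B$, where $H$ keeps the columns indexed by high states and $B$ those indexed by low states.
We identify a vector $(v_s)$ with the $d$ series $\sum_m v_{i,m}u^m$.
For $m'\ge k$ we have
\begin{equation}\label{toeplitz.eqn}
A_{(i,m),(j,m')}=[u^{m-m'}]K_{ij} .
\end{equation}
Given $x$ with $\la(z,x)<\infty$, let $\xi$ be the normalised left Perron vector of $K(z,x)$, and put $h_{(i,m)}=\xi_ix^m$.
No power of $u$ in $K$ is below $-k$, so
\begin{equation}\label{harm.eqn}
\sum_sh_sA_{st}=\la(z,x)\,h_t\qquad\mbox{for high }t .
\end{equation}
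Thus $H$ has norm at most $\la(z,x)$ with respect to the norm $\sum_sh_s|v_s|$.

When $x=x_\pm(z)$, the numbers $h_sA_{st}/h_t$ are the transition probabilities of a Markov chain $(S_n)$, which we stop at the first time $\sigma\ge0$ that it is low.
We call this chain the {\em spine} at $x$.
Its level is a queue length, which falls by at most $k$ at each step, and
\begin{equation}\label{spine.eqn}
h_s(H^n)_{st}=h_t\,\Pb_t(S_n=s,\ \sigma\ge n).
\end{equation}

\begin{lem}\label{wald.lem}
Let $z<\rho$, and suppose that $x=x_\pm(z)$ is less than the radius of convergence of $F(z,\cdot)$.
Put $\kappa=x\,\pa_u\la(z,x)$.
There is a $C_0$, depending only on the system and on an upper bound for $\pa_uF(z,x)$, such that the following holds for each state $t$ of level $m$.
If $\kappa<0$ then $\big|\,|\kappa|\,\Ex_t\sigma-m\big|\le C_0$.
If $\kappa\ge0$ and $m>C_0$ then $\Ex_t\sigma=\infty$.
\end{lem}
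\begin{pf}
Until time $\sigma$ the type of $S_n$ is an irreducible chain, with transition probabilities $\xi_iK_{ij}/\xi_j$ whose non-zero values are bounded below.
Its stationary law is $(\xi_j\eta_j)$, where $\eta$ is the right Perron vector with $\xi\cdot\eta=1$.
The mean change of level from type $j$ is $x(\xi\,\pa_uK)_j/\xi_j$.
This is bounded, and its stationary average is $x\,\xi\,\pa_uK\,\eta=\kappa$.

Solving the Poisson equation for the type chain gives a bounded $\phi$ for which
\[
\mbox{level}(S_n)+\phi(\mbox{type}(S_n))-\kappa n
\]
is a martingale up to time $\sigma$, with increments of bounded conditional absolute mean.
Levels are non-negative, so $\kappa<0$ implies $\Ex_t\sigma<\infty$.
Whenever $\Ex_t\sigma<\infty$, optional stopping gives $|\kappa\,\Ex_t\sigma+m|\le k+2\max|\phi|$.
Both claims follow.
\end{pf}

Differentiating (\ref{system.eqn}) we see that, for $z<\rho$, the vector $v=\pa_zF$ satisfies
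\begin{equation}\label{linear.eqn}
v=b+Av,
\end{equation}
where $b=Q+z\,\pa_zQ$, the derivative being taken in the first argument only.
Note that $b_t\ge F_t/z>0$ for all $t$.

\begin{lem}\label{radius.lem}
Each $F_i(\rho,\cdot)$ has radius of convergence $R$.
\end{lem}
\begin{pf}
The radii are equal, and are at least $R$.
If they exceed $R$, then they exceed $x=x_+(z)$ for some $z<\rho$.
In that case $\sum_sh_sv_s<\infty$ for $v=\pa_zF(z,\cdot)$.
On the other hand $v\ge\sum_nH^nb$, so (\ref{spine.eqn}) gives $\sum_sh_sv_s\ge h_tb_t\,\Ex_t\sigma$ for all $t$.
At the right end of $J(z)$ we have $\kappa\ge0$, so Lemma \ref{wald.lem} makes this infinite for some $t$, a contradiction.
\end{pf}

\subsection{The discriminant}

Put $\zeta_c=(\rho,R,f(\rho))$ and $Y_c=Y(\rho,R)$.

\begin{lem}\label{quad.lem}
There are real analytic functions $\mathcal Y$, $y$, $D$ and $E$ such that, near $(\zeta_c,Y_c)$, the equation $P=0$ is equivalent to
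\begin{equation}\label{quad.eqn}
Y=\mathcal Y(\zeta,Y_1),\qquad (Y_1-y(\zeta))^2=D(\zeta),
\end{equation}
and on its solutions
\begin{equation}\label{branch.eqn}
\la-1=E(\zeta,Y_1)\,(Y_1-y(\zeta)).
\end{equation}
Here $E$ and all coordinates of $\pa\mathcal Y/\pa Y_1$ are positive.
The function $D_c(u)=D(\rho,u,f(\rho))$ has a zero of order $3$ at $R$ if the system is pinched, and of order $1$ otherwise.
\end{lem}
\begin{pf}
Let $K'$ be $K$ without its first row and column.
At $(\zeta_c,Y_c)$ its spectral radius is less than $1$.
So we can solve $P_2=\cdots=P_d=0$ to get $Y=\mathcal Y(\zeta,Y_1)$, and at this point $\pa\mathcal Y/\pa Y_1=\eta/\eta_1$.
Put $\psi(\zeta,Y_1)=P_1(\zeta,\mathcal Y)$.
By (\ref{P.eqn}) and the Schur complement formula,
\[
\frac{\pa\psi}{\pa Y_1}=-u^k\,\frac{\det(I-K)}{\det(I-K')} .
\]
As the Perron root is simple, this is $\la-1$ times a positive analytic function.

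Now hold $\xi$ at its value at $(\zeta_c,Y_c)$, and differentiate $\xi_1\psi=\xi\cdot P(\zeta,\mathcal Y)$ twice.
Since $\xi\,\pa_YP=0$ at that point, we get
\[
\xi_1\eta_1^2\,\frac{\pa^2\psi}{\pa Y_1^2}=\rho\sum_{i,j,j'}\xi_i\,\frac{\pa^2Q_i}{\pa Y_j\pa Y_{j'}}\,\eta_j\eta_{j'}>0
\]
by (A1).
The Weierstrass preparation theorem writes $\psi$ as a positive analytic function times $(Y_1-y)^2-D$.
This gives (\ref{quad.eqn}), and differentiating in $Y_1$ gives (\ref{branch.eqn}).

Take $z=\rho$ and $u$ just below $R$.
Then $\la-1$ is positive in the pinched case and negative otherwise, and $Y_1=y\pm\sqrt{D_c}$ with the same sign.
So the zero of $D_c$ has a finite order $\nu$, and $|\la-1|\asymp(R-u)^{\nu/2}$.
If $\nu$ were even then $Y(\rho,\cdot)$ would be analytic at $R$, contradicting Lemma \ref{radius.lem} and Pringsheim's theorem.
Thus $\nu$ is odd.

If the system is not pinched then convexity gives $1-\la\ge c(R-u)$, so $\nu=1$.
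If it is pinched then $\la(\rho,\sqrt{uR})\ge1$, and (\ref{convex.eqn}) gives $\la(\rho,u)-1\ge c(R-u)^2$, so $\nu\le3$.
Finally, $\nu=1$ would make $Y_1=y+\sqrt{D_c}$ decreasing just below $R$, which is impossible.
\end{pf}

The next lemma links the drift of the spine to the zeros of the discriminant.
Define
\[
g(z)=\sum_{s\ \mathrm{low}}F_s'(z),\qquad
\tau(z)=\sum_{s\ \mathrm{low}}\left(F_s(\rho)-F_s(z)\right)=\int_z^\rho g .
\]
We have $g\ge c$, and so $\tau\ge c(\rho-z)$.

\begin{lem}\label{gap.lem}
The derivative $\pa_uF(z,x_-(z))$ is bounded.
As $z\uparrow\rho$, we have $\mu\asymp1$ if the system is not pinched, while if it is pinched then
\[
\mu^2\asymp x_+-x_-\le C\sqrt\tau .
\]
\end{lem}
\begin{pf}
The derivative is at most $\pa_uF(\rho,x_-(\rho))$.
This is finite if $x_-(\rho)<R$, and also in the pinched case, because then $\nu=3$.
If the system is not pinched then $\mu(z)$ tends to $-x_-\pa_u\la(\rho,x_-)$, which is positive by convexity.

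Suppose that the system is pinched, so that $x_\pm(z)\to R$.
We first check that $Y(z,x_\pm(z))\to Y_c$.
For $x_-$ this is monotone convergence.
For $x_+$, let $Y_c+w$ be a limit point; it is finite by Lemma \ref{interval.lem}, and $w\ge0$.
Both $Y_c$ and $Y_c+w$ solve $P(\zeta_c,\cdot)=0$, and $Q$ has non-negative coefficients, so $K(\zeta_c,Y_c)\,w\le w$.
By irreducibility, either $w=0$ or all coordinates of $w$ are positive.
In the second case the non-linear entry is strictly larger at $Y_c+w$ than at $Y_c$.
This is impossible, because $K$ has Perron root $1$ at both points.

So for $z$ close to $\rho$ we can apply Lemma \ref{quad.lem} at $u=x_+(z)$, and for $u$ in a neighbourhood of $x_-(z)$.
By (\ref{branch.eqn}), $D(z,\cdot,f(z))$ vanishes at both points.
Near $x_-(z)$ it is the square of an analytic function, so that zero is at least double.

Since $\nu=3$, Weierstrass preparation in $u$ writes $D$ as a non-vanishing function times a monic cubic in $u$, with coefficients analytic in $(z,f)$.
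We have found all three roots of this cubic.
Hence, near $x_-(z)$,
\[
(\la(z,u)-1)^2\asymp(u-x_-)^2(x_+-u),
\]
which gives $\mu^2\asymp x_+-x_-$.
Moreover $(x_+-x_-)^2=\epsilon_1^2-3\epsilon_2$, where $\epsilon_1$ and $\epsilon_2$ are the first two elementary symmetric functions of the roots.
The right side is an analytic function of $(z,f)$ that vanishes at $(\rho,f(\rho))$.
It is therefore at most $C(\rho-z+\tau)\le C\tau$.
\end{pf}

\section{How fast do the coefficients grow?}\label{growth.sec}

In this section we use the spine to obtain differential inequalities for $g$ and $x_-$.
Solving them proves Proposition \ref{main.prop}, and Proposition \ref{tail.prop} then follows from Lemma \ref{quad.lem}.

\subsection{Returns to the boundary}

Let $M(z)$ be the restriction of $\sum_{n\ge0}H^nB$ to low rows and columns.
Its entry $M_{st}$ is the total weight of the paths from $t$ to $s$ whose intermediate states are all high.
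It is irreducible by (A2) and increasing in $z$.
For $z<\rho$ it is finite, because $H$ has norm at most $\la(z,R)<1$ when we take $x=R$.
Let $\theta(z)$ be its Perron root.

\begin{lem}\label{ode.lem}
We have $\theta(z)<1$ for $z<\rho$, and $M(\rho)$ is finite.
For $z<\rho$,
\begin{equation}\label{ode.eqn}
g\asymp\frac1{1-\theta},\qquad g'\asymp\frac{g^3}{\mu^2},\qquad x_-'\asymp\frac g{\mu^2}.
\end{equation}
\end{lem}
\begin{pf}
Both $v=\pa_zF$ and $v=\pa_z^2F$ satisfy an equation of the form (\ref{linear.eqn}) with $b\ge0$.
Both converge at $u=R$, where $H$ is a contraction, so
\begin{equation}\label{neumann.eqn}
v=\sum_{n\ge0}H^n(b+Bv).
\end{equation}
On low states this reads $v=Mv+\beta$, where $\beta$ is the low part of $\sum_nH^nb$.

For the rest of the proof we use the spine at $x=x_-(z)$.
By Lemmas \ref{wald.lem} and \ref{gap.lem}, $\sigma$ is almost surely finite and $C_0$ can be taken independent of $z$.
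From (\ref{spine.eqn}), $\sum_{s\ \mathrm{low}}h_s\beta_s=\sum_th_tb_t$.
Let $\pi$ be the normalised left Perron vector of $M$, so that
\[
(1-\theta)\,\pi\cdot v=\pi\cdot\beta .
\]
Taking $v=\pa_zF$ shows that $\theta<1$.
As for $K$, this bounds the entries of $M(z)$.
So $M(\rho)$ is finite, $\theta(\rho)\le1$, and the coordinates of $\pi$ are bounded below.
For both choices of $v$ we conclude that
\begin{equation}\label{low.eqn}
(1-\theta)\sum_{s\ \mathrm{low}}v_s\asymp\sum_ib_i(x_-).
\end{equation}
For $v=\pa_zF$ the right side is of order $1$, which proves the first relation in (\ref{ode.eqn}).

Next put $T=\sum_i\pa_zF_i(z,x_-)$.
We claim that $T\asymp g/\mu$.
Take $v=\pa_zF$ and $\tilde b=b+Bv$.
By (\ref{neumann.eqn}) and (\ref{spine.eqn}),
\[
T\asymp\sum_sh_sv_s=\sum_th_t\tilde b_t\,(1+\Ex_t\sigma).
\]
The series $\tilde b=Q+z\,\pa_zQ+z\,\pa_fQ\cdot f'$ and its derivative in $u$ are at most $Cg$ at $u=x_-$, by Lemma \ref{gap.lem}.
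Also $\mu\le k$, so $1+\Ex_t\sigma\le C(1+m)/\mu$ for $t$ of level $m$.
Thus $T\le Cg/\mu$.

For the lower bound, fix a high state $t^*$ of level more than $C_0+1$, so that $\Ex_{t^*}\sigma\ge1/\mu$.
By (A2) there is a path $t_0\to t_1\to\cdots\to t^*$ on which only $t_0$ is low.
We have $\tilde b_{t_1}\ge A_{t_1t_0}F_{t_0}'\ge cg$, and the spine started from $t_1$ follows this path with probability at least $c$.
Hence $T\ge cg/\mu$, proving the claim.

Recall that $\pa_zY_j(z,x_-)\asymp T$ for every $j$, and note that $T\ge cg\ge c$.
When $v=\pa_z^2F$, the term $b$ is the Hessian of $zQ$ in the variables $(z,f,Y)$, applied twice to the vector $(1,f',\pa_zY)$.
At $u=x_-$ the entries of the Hessian are bounded, and by (A1) some entry in the $Y$ variables is bounded below.
So $\sum_ib_i(x_-)\asymp T^2$, and (\ref{low.eqn}) gives $g'\asymp gT^2\asymp g^3/\mu^2$.

In the same way, $\pa_z\la=\xi\,\pa_zK\,\eta\asymp T$ at $(z,x_-)$, the lower bound coming from (\ref{dom3.eqn}).
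Differentiating $\la(z,x_-(z))=1$ gives $x_-'\asymp T/\mu\asymp g/\mu^2$.
\end{pf}

\subsection{The circle of convergence}

The {\em period} of a power series is the greatest common divisor of the differences between its exponents.
By (\ref{dom1.eqn}), all the $F_s$ have the same period $p\ge1$.

\begin{lem}\label{circle.lem}
If the system is not pinched then $\theta(\rho)=1$.
In all cases, each $F_s$ is analytic at every point $\rho\omega$ with $|\omega|=1$ and $\omega^p\ne1$.
\end{lem}
\begin{pf}
Fix $x\in J(\rho)$, and let $\mathcal B$ be the Banach space of vectors with $\sum|v_{i,m}|x^m<\infty$.
The right side of (\ref{system.eqn}) is a polynomial map $\mathbb C\times\mathcal B\to\mathcal B$, whose derivative in $F$ at the solution is $A(z)$.
The map $z\mapsto F(z,\cdot)\in\mathcal B$ is continuous on $|z|\le\rho$.
By the implicit function theorem, it continues analytically across any $z_*$ with $|z_*|=\rho$ for which $I-A(z_*)$ is invertible.

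Suppose that the coefficients of $K(z_*,\cdot)$ are bounded in modulus by those of an irreducible matrix $K_*(u)$ whose Perron root at $x$ is less than $1$.
Define $H_*$ from $K_*$ by (\ref{toeplitz.eqn}), and $M_*$ from $H_*$ and $B(\rho)$.
As in (\ref{harm.eqn}), $H(z_*)$ is a contraction in a suitable norm, so
\[
I-A(z_*)=(I-H(z_*))\left(I-(I-H(z_*))^{-1}B(z_*)\right).
\]
The operator $(I-H(z_*))^{-1}B(z_*)$ has finite rank.
Its non-zero eigenvalues are those of $M(z_*)$, and $|M(z_*)|\le M_*$ entrywise.
Thus $I-A(z_*)$ is invertible if $M_*$ has spectral radius less than $1$.

Suppose that the system is not pinched and that $\theta(\rho)<1$.
Take $x$ in the interior of $J(\rho)$, $z_*=\rho$ and $K_*=K(\rho,\cdot)$.
Then $F(\cdot,x)$ is analytic at $\rho$, so it converges beyond $\rho$ by Pringsheim's theorem.
This gives $\la(z,x)<1$ for some $z>\rho$, contradicting Lemma \ref{interval.lem}.

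Now let $z_*=\rho\omega$ with $\omega^p\ne1$, and $x=R$.
By (\ref{dom3.eqn}), some coefficient $[u^a]K_{ij}$ is a series in $z$ whose period divides $p$.
Its modulus at $z_*$ is therefore strictly less than its value at $\rho$.
We obtain $K_*$ from $K(\rho,\cdot)$ by reducing this one coefficient slightly, and its Perron root at $R$ is then less than $1$.
By (A2), every arrow lies on a path between low states with high intermediate states.
So $M_*\le M(\rho)$ and $M_*\ne M(\rho)$, and the spectral radius of $M_*$ is less than $\theta(\rho)\le1$.
\end{pf}

\subsection{The three exponents}

By Lemma \ref{circle.lem} there are exactly three cases, and we define $\gamma$ accordingly:
\begin{equation}\label{table.eqn}
\begin{array}{c|ccc}
 & \mbox{not pinched} & \mbox{pinched, }\theta(\rho)=1 & \mbox{pinched, }\theta(\rho)<1\\
\hline
\gamma & 1/2 & 2/3 & 3/2
\end{array}
\end{equation}

\begin{pf}[Proof of Proposition \ref{main.prop}]
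We first show that, as $z\uparrow\rho$,
\begin{equation}\label{second.eqn}
g'(z)\asymp(\rho-z)^{\gamma-2}.
\end{equation}

If the system is not pinched then $\mu\asymp1$ and $g\to\infty$.
By (\ref{ode.eqn}), $-(g^{-2})'\asymp1$.
Hence $g\asymp(\rho-z)^{-1/2}$ and $g'\asymp g^3\asymp(\rho-z)^{-3/2}$.

Suppose that the system is pinched.
Using Lemma \ref{gap.lem}, (\ref{ode.eqn}) and $\tau'=-g$, we have
\[
C\sqrt{\tau(z)}\ \ge\ x_+(z)-x_-(z)\ \ge\ R-x_-(z)\ =\ \int_z^\rho x_-'\ \ge\ c\int_z^\rho\frac g{\sqrt\tau}\ =\ 2c\sqrt{\tau(z)} .
\]
Thus $\mu^2\asymp\sqrt\tau$ and
\begin{equation}\label{pinched.eqn}
g'\asymp g^3/\sqrt\tau .
\end{equation}
If $\theta(\rho)<1$ then $g\asymp1$ and $\tau\asymp\rho-z$, so $g'\asymp(\rho-z)^{-1/2}$.
If $\theta(\rho)=1$ then $g\to\infty$.
We write (\ref{pinched.eqn}) as $(1/g)'\asymp(\sqrt\tau)'$ and integrate, to get $g\asymp\tau^{-1/2}$.
This says that $-(\tau^{3/2})'\asymp1$, so $\tau\asymp(\rho-z)^{2/3}$ and $g'\asymp\tau^{-2}\asymp(\rho-z)^{-4/3}$.
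We have now proved (\ref{second.eqn}) in each case.

For any state $s$ we have $F_s''\asymp g'$, so $F_s$ has radius of convergence $\rho$.
Since $F_s''$ is algebraic it has a convergent Puiseux expansion at $\rho$.
By (\ref{second.eqn}) the leading term is $c(1-z/\rho)^{\gamma-2}$, with $c>0$.

We can write $F_s(z)=z^{e_s}G_s(z^p)$, and by Lemma \ref{circle.lem} the only singularities on $|z|=\rho$ are the $p$ rotations of $\rho$.
Singularity analysis \cite[Theorem VI.5]{FS} now shows that $n(n-1)[z^n]F_s$ is asymptotic to a positive constant times $\rho^{-n}n^{1-\gamma}$, along $n\equiv e_s\pmod p$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{tail.prop}]
If $|u|=R$ and $u\ne R$, then $|K(\rho,u)|\le K(\rho,R)$ entrywise.
The inequality is strict in the non-linear entry, which has consecutive non-zero coefficients.
So $\pa_YP$ is invertible, and $Y(\rho,\cdot)$ is analytic at $u$.

Near $R$ we substitute $Y_1=y\pm\sqrt{D_c}$ into $\mathcal Y$, and separate the even and odd powers of the square root.
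This gives
\[
Y_i(\rho,u)=a_i(u)\pm(1-u/R)^{\nu/2}\,\tilde a_i(u),
\]
with $a_i$ and $\tilde a_i$ analytic at $R$ and $\tilde a_i(R)>0$.
We have $\nu=1$ with the minus sign if $\gamma=1/2$, and $\nu=3$ with the plus sign otherwise.
The result follows from singularity analysis.
\end{pf}

\section{Deciding the class}\label{class.sec}

To use (\ref{table.eqn}) we need to know whether $\theta(\rho)<1$.
This holds if the spine loses weight at the boundary, which is what divided differences make it do.

\begin{pf}[Proof of Proposition \ref{pure.prop}]
Take $z=\rho$ and $x=R$.
Regard $Q$ as a polynomial in the $\Delta^rF_j$, and let $q_r$ be the matrix with entries $z\,\pa Q_i/\pa(\Delta^rF_j)$.
By (\ref{Delta.eqn}) we have $K=\sum_{r=0}^ku^{-r}q_r$, and for a low state $t=(j,m)$,
\[
\sum_sh_sA_{st}=x^m\sum_{r\le m}x^{-r}(\xi q_r)_j\ \le\ x^m(\xi K)_j=h_t .
\]
There is a circuit with negative shift, so $q_r\ne0$ for some $r\ge1$.
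The inequality is therefore strict for $m=0$ and some $j$.

By (\ref{spine.eqn}),
\[
\sum_{s\ \mathrm{low}}h_sM_{st}=\sum_sh_sA_{st}\,\Pb_s(\sigma<\infty)\le h_t ,
\]
with strict inequality for at least one low $t$.
As $M(\rho)$ is irreducible, $\theta(\rho)<1$.
By Lemma \ref{circle.lem} the system is pinched, and $\gamma=3/2$.
\end{pf}

\begin{exa}\label{runoff.exa}\rm
We return to Equation (\ref{runoff.eqn}), for which $d=k=p=1$ and (A1)--(A3) hold.
Direct calculation gives
\[
\la=K=\frac z2(1+F)\left(\alpha u+\frac{\bar\alpha}u\right),\qquad
z\,\pa_fQ=K+\frac z2\,\bar\alpha(1+f)\left(1-\frac1u\right).
\]
For $z<\rho$ the spine at $x_-$ reaches level $0$ almost surely, so $\theta$ is the value of $z\,\pa_fQ$ at $u=x_-$.
Letting $z\uparrow\rho$,
\[
\theta(\rho)=1+\frac\rho2\,\bar\alpha\,(1+f(\rho))\left(1-\frac1{x_-(\rho)}\right).
\]
We have $\la(1,1)=1$, so $\rho\ge1$.
Since $\Ex N=\infty$, we also have $J(z)\subset(0,1)$ for $z>1$.
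The left derivative of $\la(1,\cdot)$ at $1$ is $\frac12\Ex W+2\alpha-1$, which is the drift of Jones's queue.
By (\ref{EW.eqn}) it equals $-\sqrt{(1-\alpha)(1-4\alpha)}$ for $\alpha\le1/4$, and is $+\infty$ otherwise.

If $\alpha\le1/4$ then strict convexity gives $\la(1,u)>1$ for $u<1$.
Hence $\rho=1$, $x_-(\rho)=1$ and $\theta(\rho)=1$.
The left derivative of $\la(\rho,\cdot)$ at $x_-(\rho)$ is zero for a pinched system, by Lemma \ref{quad.lem}, and negative otherwise.
So the system is pinched exactly when $\alpha=1/4$.

If $\alpha>1/4$ then $x_-(1)<1$.
Thus $x_-(\rho)<1$ whether $\rho=1$ or $\rho>1$, and so $\theta(\rho)<1$.
The system is therefore pinched, and since $J(1)$ is not a single point we have $\rho>1$.

Altogether, for some $c=c(\alpha)>0$,
\[
\Pb(N=n,\ W=0)\sim\left\{\begin{array}{ll}
c\,n^{-3/2} & \alpha<1/4\\
c\,n^{-5/3} & \alpha=1/4\\
c\,\rho^{-n}n^{-5/2} & \alpha>1/4 .
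\end{array}\right.
\]
\end{exa}

\begin{thebibliography}{99}
\bibitem{AMS} M. Albenque, L. M\'enard and G. Schaeffer. Local convergence of large random triangulations coupled with an Ising model. {\em Trans. Amer. Math. Soc.} 374, 2021.
\bibitem{BBDP} N. Bonichon, M. Bousquet-M\'elou, P. Dorbec and C. Pennarun. On the number of planar Eulerian orientations. {\em European J. Combin.} 65, 2017.
\bibitem{BMJ} M. Bousquet-M\'elou and A. Jehanne. Polynomial equations with one catalytic variable, algebraic series and map enumeration. {\em J. Combin. Theory Ser. B} 96, 2006.
\bibitem{CC} A. Contat and N. Curien. Universality for catalytic equations and fully parked trees. arXiv preprint, 2025.
\bibitem{DH} M. Drmota and E.-M. Hainzl. Universal asymptotic properties of positive functional equations with one catalytic variable. {\em La Matematica} 2, 2023.
\bibitem{DNY} M. Drmota, M. Noy and G.-R. Yu. Universal singular exponents in catalytic variable equations. {\em J. Combin. Theory Ser. A} 185, 2022.
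\bibitem{FS} P. Flajolet and R. Sedgewick. {\em Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{FSa} W. Fleurat and Z. Salvy. A phase transition in block-weighted random maps. {\em Electron. J. Probab.} 29, 2024.
\bibitem{Jones} O. D. Jones. Runoff on rooted trees. arXiv:1807.08803, 2018.
\bibitem{Kin} J. F. C. Kingman. A convexity property of positive matrices. {\em Quart. J. Math.} 12, 1961.
\bibitem{LP} M.-L. Lackner and A. Panholzer. Parking functions for mappings. {\em J. Combin. Theory Ser. A} 142, 2016.
\bibitem{NY} H. Notarantonio and S. Yurkevich. Effective algebraicity for solutions of systems of functional equations with one catalytic variable. {\em Proceedings of FPSAC}, 2023. Full version: Systems of discrete differential equations, constructive algebraicity of the solutions, arXiv preprint, 2023.
\bibitem{Sch} G. Schaeffer. On universal singular exponents in equations with one catalytic parameter of order one. {\em Proceedings of EUROCOMB}, 2023.
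\end{thebibliography}

\end{document}
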